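# Super-leading logarithms in non-global observables in QCD: beyond transverse momentum ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The super-leading logarithms in the gaps-between-jets cross-section have been resummed on the assumption that the Coulomb gluons are strongly ordered in transverse momentum. We show that this ordering fails once $\alpha_s\ln(Q/Q_0)$ is of order one. We calculate the two-Coulomb-gluon correction in that regime, for any hard process, at finite $N$ and with any number of wide-angle emissions. It is governed by the Mueller–Tang BFKL amplitude, of which the known resummation retains only a pole. The known asymptotic fall-off is therefore transient: the term with one gluon in the gap eventually grows as $(Q/Q_0)^{8\ln2\,N\alpha_s/\pi}$, up to logarithms.

## 1 Introduction

Vetoing radiation above a scale $Q_0$ in a gap between jets of scale $Q$ produces logarithms $L=\ln(Q/Q_0)$. In hadron collisions, Coulomb (Glauber) exchange spoils the cancellation of emission collinear to the beams, and super-leading logarithms appear [1] alongside the non-global ones [2]. Forshaw, Kyrieleis and Seymour calculated the first of them, of order $\alpha_s^4L^5$, for quarks and gluons in a colour basis independent way [3].

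Much has been learnt since. The next order was found in [4], and the tower $\alpha_s^{3+n}L^{3+2n}$ was resummed in [5,6]. More Coulomb gluons [7], the running coupling [8] and, for Drell–Yan production, a finite gap width [9] have been included, and there is a Monte Carlo implementation [10]. With $w=N\alpha_sL^2/\pi$, the resummed tower is $\alpha_s^3L^3$ times a function that falls as $(\ln w)/w$.

All of these calculations order the gluons in transverse momentum, as suggested by fixed-order studies [11]. This gives the highest logarithm at each order. However, those logarithms largely cancel in the sum, so they need not determine its behaviour at large $w$. In this paper we take the usual limit of resummation, $\alpha_s\to0$ at fixed $\alpha_sL$. We find that unordered configurations then contribute with the same power of $\alpha_s$ as the whole resummed tower, and we sum them with the BFKL equation [12]. The function that emerges is the colour-singlet amplitude of Mueller and Tang [13], including all conformal spins [14].

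Links between factorization violation and Regge physics have been noticed before. Gaunt pointed out that pomeron-like ladders enter Glauber exchange at leading power [15]. Rothstein and Stewart derived BFKL evolution from the Glauber operators [16], the role of the Lipatov vertex was stressed in [17], and Reggeization has been found in factorization-violating amplitudes [18]. BFKL exchange across a wide gap was studied in [19]. Our gap has a fixed width, and the large rapidity interval is instead the $2\ln(Q/k_T)$ available between the incoming partons. To our knowledge, the resulting correction to the super-leading logarithms has not been calculated.

Section 2 summarizes the ordered calculation and Section 3 introduces the notation needed to go beyond it. The derivation is in Section 4, explicit results are in Section 5, and Section 6 is an outlook. The derivation is at the usual level of leading-logarithmic QCD: it rests on the standard approximations listed in Section 2, and its errors are estimated by power counting.

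## 2 Summary of previous calculations

Let the incoming partons have directions $n_1,n_2$, Casimirs $C_1,C_2$ and momentum fractions of order one. The jets and the gap are at central rapidities, and $Q_0\gg\Lambda_{\rm QCD}$. We fix the coupling until the end of Section 5 and write

$$
\bar\alpha=\frac{N\alpha_s}{\pi},\qquad t=\ln\frac{Q}{k_T},\qquad z=2\bar\alpha t,\qquad Z=2\bar\alpha L,\qquad \kappa=\frac{C_1C_2}{N^2-1}.
\tag{2.1}
$$

The existing calculations make the following approximations.

1. Soft gluons are emitted with eikonal vertices.
2. A soft gluon couples to the total charge of the partons moving along a beam within a transverse distance $1/k_T$ of the collision. It is insensitive to exchanges much softer than itself.
3. Partons moving along opposite beams interact through a unitary eikonal phase, whose effect cancels below $Q_0$ [20].
4. All gluons are strongly ordered in $k_T$.

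In the notation of [6,8] they give

$$
\sigma^{\rm ord}=\Big\langle \mathcal H\;\mathrm P\exp\int_0^L\!dt\,\frac{\alpha_s}{\pi}\Big(-2t\,\boldsymbol\Gamma^c+\mathbf V^G+\tfrac14\overline{\boldsymbol\Gamma}\Big)\Big\rangle .
\tag{2.2}
$$

Here $\mathcal H$ is the Born density matrix and $\boldsymbol\Gamma^c$ describes emission collinear to the beams. The Coulomb operator $\mathbf V^G$ inserts $-2i\pi\,\mathbf T_1\cdot\mathbf T_2$ in the amplitude and its conjugate on the other side of the cut. The operator $\overline{\boldsymbol\Gamma}$ describes real and virtual wide-angle gluons, subject to the veto.

We write $\sigma_0$ for the Born cross-section and $\sigma_{\rm NG}$ for the result of keeping only $\overline{\boldsymbol\Gamma}$, which contains the Sudakov and non-global logarithms. The term of second order in Coulomb exchange is $\sigma_C$. It is the first Coulomb correction for real Born amplitudes.

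The part of $\sigma_C^{\rm ord}$ linear in $\overline{\boldsymbol\Gamma}$ is built from the integrals

$$
K_v=\int_0^L\!dt_1\int_{t_1}^L\!dt_2\,(L-t_2)\,e^{-v\bar\alpha t_1^2}\,e^{-\bar\alpha(t_2^2-t_1^2)},
\tag{2.3}
$$

where $t_1$ and $t_2$ are the scales of the two exchanges. For $qq\to qq$ with octet exchange and a gap of width $Y$, the matrices of [8] give

$$
\sigma_C^{\rm ord}=-4\alpha_s^2\bar\alpha Y\sigma_0\Big[\frac{N^2-1}{N^2}K_0-2K_{1/2}+\frac{2}{N^2}K_1\Big].
\tag{2.4}
$$

Since $K_v=L^3/6-(2+v)\bar\alpha L^5/60+\dots$, this contains the term $-\sigma_0(2\alpha_s/\pi)^4L^5\pi^2Y(3N^2-4)/240$ of [3]. For $w\gg1$,

$$
K_0\simeq\frac{L}{4\bar\alpha}\big(\ln4w+\gamma_E-2\big),\qquad K_{1/2}\simeq\frac{L}{\bar\alpha}\,\frac{\ln(1+\sqrt2)}{\sqrt2},\qquad K_1\simeq\frac{L}{2\bar\alpha}.
\tag{2.5}
$$

At fixed $\alpha_sL$ the whole tower is thus of order $\alpha_s$, up to a logarithm.

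The difficulty is visible in (2.3). The last exponential confines the separation of the exchanges to $t_2-t_1\lesssim1/z$, while $K_0$ receives contributions from all $z$ up to $Z$. When $Z\sim1$, the two Coulomb gluons have comparable transverse momenta over most of the range. We therefore keep steps 1–3, but retain step 4 only for wide-angle gluons.

## 3 Colour charge densities

We place the hard collision at transverse position $x=0$. Each incoming parton is accompanied by a cloud of soft gluons, and we call the two resulting systems forward ($+$) and backward ($-$). Their colour charge densities are

$$
\rho_\pm^a(k)=\sum_{i\in\pm}\mathbf T_i^a\,e^{-ik\cdot x_i},
\tag{3.1}
$$

where the sum includes the active parton at $x=0$. Momenta are transverse from now on, and incoming charges carry their physical sign. To lowest order in the exchange, the systems scatter through [16,21]

$$
S=e^{-i\chi},\qquad \chi=2\alpha_s\int\frac{d^2k}{2\pi k^2}\,\rho_+^a(k)\,\rho_-^a(-k).
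\tag{3.2}
$$

Part of this phase is acquired after the hard collision. At that stage the outgoing hard partons are still at $x=0$ on the scale $1/k$, so only their total charge matters, and colour conservation transfers it to the incoming partons. This is the step that reduces all Coulomb terms to $\mathbf T_1\cdot\mathbf T_2$ in [3]. If each system is replaced by a point charge, $\chi=2\alpha_s\mathbf T_1\cdot\mathbf T_2\int dt$, as in (2.2).

We need the two-point function of the density, with the colour of the active parton averaged. With $k'=k-q$, colour invariance gives

$$
\big\langle\rho_+^b(k')^\dagger\rho_+^a(k)\big\rangle=\frac{\delta^{ab}\,C_1}{N^2-1}\,\Omega(k,q;z_+),
\tag{3.3}
$$

and similarly for the backward system. Here $z_\pm/\bar\alpha$ is the rapidity extent of each cloud. Gluons of transverse momentum $k$ have rapidities $|y|<\ln(Q/k)$, so $z_++z_-=z$.

Eikonal emission ordered in rapidity, with no ordering in $k_T$, makes this correlator obey the BFKL equation at any $N$ [21]. Following [22], we write the equation as

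$$
\partial_z\Omega=(H_0+j)\,\Omega,\qquad j(k)=\tfrac12\ln\frac{k^2k'^2}{q^4},
\tag{3.4}
$$

$$
H_0\Omega(k)=\int\frac{d^2l}{2\pi}\,\mathcal K(k,l)\,[\Omega(l)-\Omega(k)],\qquad
\mathcal K=\frac{k^2}{l^2(k-l)^2}+\frac{k'^2}{l'^2(k-l)^2}-\frac{q^2}{l^2l'^2},
\tag{3.5}
$$

with $l'=l-q$. The active parton alone gives $\Omega=1$ at $z=0$. The charges that neutralize it lie at distances $R\gg1/q$ and decouple as a power of $qR$ for $z>0$ [14,23]. Collisions among those distant charges are ordinary multiple interactions, which are power corrections for $Q_0\gg\Lambda_{\rm QCD}$.

Both $H_0$ and $j$ are symmetric in the inner product

$$
(f,g)=\frac{q^2}{4\pi}\int\frac{d^2k}{k^2k'^2}\,f(k)\,g(k).
\tag{3.6}
$$

The overlap of the two clouds therefore depends only on the sum of their rapidity extents:

$$
\big(\Omega(z_+),\Omega(z_-)\big)=\big(1,e^{z(H_0+j)}1\big)\equiv F(z).
\tag{3.7}
$$

This is $q^2/4\pi$ times the BFKL amplitude for parton–parton scattering by singlet exchange. Its known solution, Eq. (14) of [14], is

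$$
F(z)=\frac1\pi\sum_{m=-\infty}^{\infty}\int_{-\infty}^{\infty}\!d\nu\,
\frac{(\nu^2+m^2)\,\exp\big\{z\,[2\psi(1)-2\,\mathrm{Re}\,\psi(\tfrac12+|m|+i\nu)]\big\}}{[\nu^2+(m-\frac12)^2]\,[\nu^2+(m+\frac12)^2]} .
\tag{3.8}
$$

## 4 Two Coulomb gluons without ordering

We choose a boundary $t_*$ such that

$$
\bar\alpha^{-1/2}\ll t_*\ll\bar\alpha^{-1}.
\tag{4.1}
$$

In region I the harder Coulomb gluon has $t<t_*$. In region II both have $t>t_*$. We shall see that ordering is valid in region I, and that the colour of the hard process decouples in region II.

**Collinear emission.** Consider an interval $t_a<t<t_b$ that contains no Coulomb exchange. Emission from the active partons in this interval is an isometry $V$ on colour space, which commutes with the total charge of each system. By step 2, softer gluons cannot tell that it has occurred.

Everything harder than the interval enters the cross-section as an operator $X$ on the colours of the two active partons, possibly with open indices for wide-angle gluons. The emission rate is $(2\alpha_s/\pi)\,t\,dt$ per unit squared charge, so summing real and virtual terms gives

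$$
V^\dagger XV=\exp\Big[-\frac{\alpha_s}{\pi}(t_b^2-t_a^2)(D_1+D_2)\Big]X,
\tag{4.2}
$$

$$
D_iX=C_iX-\mathbf T_i^aX\mathbf T_i^a=\tfrac12\big[\mathbf T_i^a,[\mathbf T_i^a,X]\big].
\tag{4.3}
$$

On a component of $X$ in the irreducible representation $r$ of leg $i$, $D_i$ equals $C_r/2$. For quarks and gluons the non-zero values of $C_r$ are among $N$, $2N$ and $2N\pm2$. Every component except the identity is therefore damped by at least $\exp[-\bar\alpha(t_b^2-t_a^2)/2]$. This is the Sudakov suppression of colour correlations [24], and it reproduces the eigenvalues of $\boldsymbol\Gamma^c$ found in [6].

**Region I.** The softer exchange is linear in each of $\rho_\pm$, and $\langle\rho_\pm^a\rangle=0$. It thus needs the adjoint component of $X$ on both legs, which (4.2) damps by $e^{-\bar\alpha(t_2^2-t_1^2)}$. Both exchanges consequently have $z\ll1$, and their typical separation is $\Delta t\sim\min(t,1/z)$.

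This separation is large, so the ordered calculation applies, with relative errors of order $z+1/\Delta t$. The contribution per unit $t$ is of order $\alpha_s^2\Delta t$, and $z\,\Delta t\lesssim1$. The total error is therefore $O(\alpha_s^2t_*)=o(\alpha_s)$.

**Region II.** We apply (4.2) to the interval $0<t<t_*/2$. Up to terms of order $e^{-\bar\alpha t_*^2/8}$, any operator on the colours entering the hard process is replaced by its normalized trace. The amplitude has the form $MVS$, where $M$ is the hard amplitude and $S$ acts on the two systems as resolved at $t_*/2$. Later evolution along the beams conserves the charge of each system and sums to one.

Now add a wide-angle gluon of momentum $p$, with eikonal factors $h_i^\mu=n_i^\mu/(n_i\cdot p)$. Let $\mathcal Q_\pm^a$ be the total charges within a distance $1/p_T$ of the collision. The gluon couples to the outgoing hard partons. It also couples, with factor $h_1$, to the outgoing minus the incoming forward charge, and likewise with $h_2$ to the backward charge.

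The outgoing forward charge is $\mathcal Q_+-\mathbf T_1$, evaluated just before the hard process, and $\mathcal Q_+$ commutes with $V$. The emission therefore acts as

$$
MVS\;\longrightarrow\;(\mathbf J^aM)\,VS+MV\Big(h_1[\mathcal Q_+^a,S]+h_2[\mathcal Q_-^a,S]\Big),
\tag{4.4}
$$

where

$$
\mathbf J^aM=\sum_{i\,\rm out}h_i\mathbf T_i^aM-M\,(h_1\mathbf T_1^a+h_2\mathbf T_2^a)
\tag{4.5}
$$

is the current without Coulomb exchange. The commutators are present only if the gluon is softer than the exchange.

A virtual wide-angle gluon is a contraction of two such currents, and each real gluon joins the outgoing partons as a source for softer ones. We may thus iterate (4.4) to any order. Every term is a product of a hard factor and a nested commutator of $S$. In the squared amplitude, (4.2) replaces the hard factors by their trace, so the commutators are averaged on their own.

Write $S=1+S_1+S_2+\dots$, with $S_1=-i\chi$. Because the hadrons are colour singlets, $\langle[\mathcal Q_\pm^a,O]\rangle=0$ for any operator $O$ on the resolved systems. There are two contributions at second order.

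*Both exchanges on the same side of the cut.* All commutators average to zero, so the wide-angle gluons couple to the hard factor alone and build up $\sigma_{\rm NG}$. By unitarity, its coefficient is $\langle S_2+S_2^\dagger\rangle=-\langle\chi^\dagger\chi\rangle$.

*One exchange on each side.* Write $\chi=\delta_{bc}\,\chi^{bc}$, where $b$ and $c$ are the indices of $\rho_+$ and $\rho_-$. Since $[\mathcal Q_+^a,\rho_+^b]=if^{abd}\rho_+^d$, the first commutator in (4.4) acts on $b$ exactly as the charge of an outgoing gluon along $n_1$. The second acts on $c$ as that of an outgoing gluon along $n_2$. By (3.3),

$$
\big\langle\chi^{b'c'\dagger}\chi^{bc}\big\rangle=\frac{\delta^{bb'}\delta^{cc'}}{N^2-1}\,\langle\chi^\dagger\chi\rangle,
\tag{4.6}
$$

which is the colour sum for these two gluons. Softer radiation therefore sees an additional gluon pair along the beams, in the state $\delta_{bc}/\sqrt{N^2-1}$. We denote by $\sigma_{gg}(t)$ the cross-section evolved with $\overline{\boldsymbol\Gamma}$ alone, with this pair inserted at the scale $t$.

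Both contributions have the weight $P=\langle\chi^\dagger\chi\rangle$, which is the probability of a secondary, colour-exchanging collision. From (3.2), (3.3) and (3.7),

$$
P=4\alpha_s^2\kappa\int\frac{d^2q}{4\pi^2}\int\frac{d^2k}{k^2k'^2}\,\Omega(k,q;z_+)\,\Omega(k,q;z_-)
=8\alpha_s^2\kappa\int\frac{dq}{q}\,F(z).
\tag{4.7}
$$

The integral over $q$ is present because the hard process fixes the impact parameter of the active partons to be zero. Setting $t=\ln(Q/q)$, we obtain

$$
\sigma_C^{\rm II}=8\alpha_s^2\kappa\int_{t_*}^L dt\;F(2\bar\alpha t)\,\big[\sigma_{gg}(t)-\sigma_{\rm NG}\big].
\tag{4.8}
$$

To estimate the error, note that the momenta in the ladder span an interval $\Delta t\sim\max(1,1/z)$. The resulting ambiguity in the rapidity range changes $F$ by a relative amount $\bar\alpha\,\Delta t^2$. A wide-angle gluon falls within this interval with probability of order $\alpha_s\Delta t$. Next-to-leading BFKL terms are of relative order $\alpha_s$. After integration these give an error of order $\alpha_s[1/(\bar\alpha t_*^2)+1/t_*+\alpha_s\ln(1/\alpha_s)]$, which is again $o(\alpha_s)$.

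**Matching.** The argument for region II applies equally to the ordered evolution, with only the correlator (3.3) changed. The charge $\mathbf T_i^a$ is an eigenoperator of $D_i$ with eigenvalue $N/2$, so (4.2) gives

$$
P^{\rm ord}=4\alpha_s^2\kappa\int dt\,dt'\,e^{-\bar\alpha|t^2-t'^2|}\simeq8\alpha_s^2\kappa\int\frac{dt}{z}.
\tag{4.9}
$$

Ordering thus replaces $F(z)$ by $1/z$. We show in Section 5 that $F(z)-1/z$ vanishes at $z=0$. The difference of the two calculations can therefore be integrated down to $t=0$, and $t_*$ drops out:

$$
\boxed{\;\sigma_C=\sigma_C^{\rm ord}+8\alpha_s^2\,\frac{C_1C_2}{N^2-1}\int_0^L\!dt\,\Big[F(2\bar\alpha t)-\frac1{2\bar\alpha t}\Big]\big[\sigma_{gg}(t)-\sigma_{\rm NG}\big]+o(\alpha_s)\;}
\tag{4.10}
$$

We call the second term $\Delta\sigma$. It is of order $\alpha_s$ at fixed $\alpha_sL$.

**Checks.** Equation (4.8) with $F=1/z$ can be compared with published ordered results. At first order in $\overline{\boldsymbol\Gamma}$, the pair does not interfere with the hard partons, and

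$$
\sigma_{gg}(t)-\sigma_{\rm NG}=-2\bar\alpha Y(L-t)\,\sigma_0 .
\tag{4.11}
$$

For a gap of general shape, $Y$ stands for its area $\int dy\,d\phi/2\pi$. With $\kappa=(N^2-1)/4N^2$ for quarks, this reproduces the $K_0$ term of (2.4) in region II, including its normalization. The other terms of (2.4) are exponentially small there.

A check to all orders in the gap suppression is provided by Drell–Yan production. If non-global logarithms are omitted, the rate of radiation into the gap is set by the total charge on one side, which is that of a quark and an uncorrelated gluon. Hence

$$
\frac{\sigma_{gg}(t)}{\sigma_{\rm NG}}=\sum_{r\,\subset\,{\rm fund}\otimes{\rm adj}}\frac{\dim r}{N(N^2-1)}\,\exp\Big[-\frac{2\alpha_s}{\pi}Y(C_r-C_F)(L-t)\Big].
\tag{4.12}
$$

Inserting this in (4.8) with $F=1/z$ gives the region II limit, at fixed $Y$, of Eq. (14) of [9].

## 5 Results

Equation (4.10) is our main result. The hard process enters the rate of the secondary collision only through

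$$
\kappa_{qq}=\frac{N^2-1}{4N^2},\qquad \kappa_{qg}=\frac12,\qquad \kappa_{gg}=\frac{N^2}{N^2-1},
\tag{5.1}
$$

with the same values for antiquarks as for quarks.

To find $F$ at small $z$, we expand (3.7) in powers of $H_0$, keeping $j$ in the exponent. The zeroth order is a standard two-dimensional integral,

$$
(1,e^{zj})=\frac{\Gamma(z/2)^2\,\Gamma(1-z)}{4\,\Gamma(1-z/2)^2\,\Gamma(z)}=\frac1z+\frac{\zeta_3}{2}z^2+O(z^4).
\tag{5.2}
$$

The pole comes from the ends $k\to0$ and $k'\to0$, where $e^{zj}\to(k/q)^z$ or $(k'/q)^z$. The ordered factor $e^{-z(t_2-t_1)}$ is thus the Reggeization of the harder Coulomb gluon.

By the symmetry of $H_0$, the first order is

$$
-\frac12\int_0^z\!ds\;\frac{q^2}{4\pi}\int\frac{d^2k}{k^2k'^2}\int\frac{d^2l}{2\pi}\,\mathcal K(k,l)\,
\big[e^{sj(l)}-e^{sj(k)}\big]\big[e^{(z-s)j(l)}-e^{(z-s)j(k)}\big].
\tag{5.3}
$$

This is $O(z^3)$ except at the ends, which supply a factor $1/z$. For $k,l\ll q$ the kernel becomes $2k\cdot l/[l^2(k-l)^2]$. After azimuthal integration, $d^2l\,\mathcal K/2\pi\to2\,d\tau/(e^{2|\tau|}-1)$ with $\tau=\ln(l/k)$, and the two brackets give $s(z-s)\tau^2(k/q)^z$. Using

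$$
\int_{-\infty}^{\infty}\frac{2\tau^2\,d\tau}{e^{2|\tau|}-1}=\zeta_3,\qquad\int_0^zs(z-s)\,ds=\frac{z^3}{6},
\tag{5.4}
$$

we find that (5.3) equals $-\zeta_3z^2/12+O(z^3)$. Higher orders in $H_0$ are $O(z^4)$, since $H_0e^{sj}$ is $O(s)$ in general and $O(s^2)e^{sj}$ at the ends. Therefore

$$
F(z)=\frac1z+\frac{5\zeta_3}{12}\,z^2+O(z^3).
\tag{5.5}
$$

At large $z$, the region $m=0$, $\nu\to0$ dominates (3.8), and

$$
F(z)\simeq\frac{8}{\sqrt\pi}\,\frac{e^{\omega z}}{(14\zeta_3z)^{3/2}},\qquad\omega=4\ln2 .
\tag{5.6}
$$

We now specialize to the terms linear in $\overline{\boldsymbol\Gamma}$, which are those resummed in [5,6]. Equations (4.10) and (4.11) give, for every hard process,

$$
\Delta\sigma=-16\,\kappa\,\alpha_s^2LY\,\Phi(Z)\,\sigma_0,\qquad
\Phi(Z)=\frac12\int_0^Z\!dz\,\Big(1-\frac zZ\Big)\Big[F(z)-\frac1z\Big].
\tag{5.7}
$$

For the quark scattering process of [3], combining this with (2.4) and (2.5) yields

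$$
\frac{\sigma_C}{\sigma_0}=-4\alpha_s^2LY\left\{\frac{N^2-1}{N^2}\Big[\frac{\ln4w+\gamma_E-2}{4}+\Phi(Z)\Big]-\sqrt2\ln(1+\sqrt2)+\frac1{N^2}\right\}+o(\alpha_s).
\tag{5.8}
$$

The limits of the new function follow from (5.5) and (5.6):

$$
\Phi(Z)\simeq\frac{5\zeta_3}{288}Z^3\quad(Z\ll1),\qquad\qquad
\Phi(Z)\simeq\frac{F(Z)}{2\omega^2Z}\quad(Z\gg1).
\tag{5.9}
$$

At small $Z$, the correction begins as $\Delta\sigma=-\tfrac{20}{9}\zeta_3\,\kappa\,\alpha_s^2\bar\alpha^3L^4Y\sigma_0$. This is a term in the resummed expression, not the full five-loop coefficient of $L^4$. In general, $\Delta\sigma$ contains only terms $\alpha_s^nL^{n-1}$, so it leaves all the known super-leading coefficients unchanged. It is also numerically small at present energies: $Q=1$ TeV and $Q_0=25$ GeV correspond to $Z\approx0.8$ and $\Phi\approx0.01$.

At large $Z$, however, $\Phi$ overtakes the ordered terms, and

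$$
\frac{\Delta\sigma}{\sigma_0}\simeq-\frac{32\sqrt\pi\,\alpha_s\,\kappa\,Y}{N\omega^2\,(14\zeta_3Z)^{3/2}}\,\Big(\frac{Q}{Q_0}\Big)^{8\bar\alpha\ln2}.
\tag{5.10}
$$

The fall-off $(\ln w)/w$ therefore describes only the window $\bar\alpha^{-1/2}\ll L\ll\bar\alpha^{-1}$. Beyond it, the Coulomb correction grows with the intercept of the hard pomeron.

Finally, the running coupling and hard-collinear splitting both matter at fixed $\alpha_sL$, and both are readily included. The ladder spans an interval $\Delta t\ll1/\alpha_s$, so its coupling is $\alpha_s(q)$. In region II the colour of the active partons is traced, so their evolution between $q$ and $Q$ is ordinary DGLAP evolution. The cloud at the scale $q$ is radiated by the parent at that scale, whose mean Casimir is

$$
\bar C_i(q)=\frac{1}{f_i(x_i,Q)}\sum_aC_a\,\big[E_{ia}(Q,q)\otimes f_a(q)\big](x_i),
\tag{5.11}
$$

where $E$ is the DGLAP evolution kernel. In region I the probability of a flavour change is $O(\alpha_st_*)$ and can be neglected. With $\kappa(q)=\bar C_1\bar C_2/(N^2-1)$ and $z=2\bar\alpha(q)\ln(Q/q)$, we then have

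$$
\Delta\sigma=\int_{Q_0}^Q\frac{dq}{q}\,8\alpha_s^2(q)\Big[\kappa(q)F(z)-\frac{\kappa(Q)}{z}\Big]\big[\sigma_{gg}(q)-\sigma_{\rm NG}\big].
\tag{5.12}
$$

This is to be added to the ordered result with running coupling, with the parton densities evaluated at $Q$. The bracket is finite as $q\to Q$, because $\kappa(q)-\kappa(Q)=O(z)$.

## 6 Outlook

We have calculated the two-Coulomb-gluon correction to the gap cross-section at fixed $\alpha_sL$ without ordering the exchanges. Away from the hard scale, it describes a leading-power secondary collision between the gluon clouds of the two active partons. The $\ln w$ in the resummed super-leading logarithms is the integral of the $1/z$ pole in the rate of this collision, and (4.10) supplies the remainder.

Several things remain to be done. A complete prediction at order $\alpha_s$ also needs the two-loop wide-angle anomalous dimension and the one-loop matching corrections, which we have not addressed. The growth in (5.10) cannot continue once $P$ approaches one, which happens at $Z\sim\ln(1/\alpha_s)/\omega$, and multiple pomeron exchange must then be included.

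It would also be valuable to test (5.5) at fixed order. Its second term is a rate proportional to $\zeta_3\,\alpha_s^4\ln^2(Q/q)$. We expect this to appear as a non-linear dependence on rapidity in the four-loop evolution of the cross-section, much as BFKL evolution first corrects the imaginary part of the Regge-limit soft anomalous dimension at four loops [25]. We have not verified this by a direct four-loop calculation.
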